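\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fd}{\mathcal{D}_{\mathcal F}}
\newcommand{\DB}{\mathcal{D}_B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{\sffamily #1}}

\title{Fr\'echet distance queries for segments in less space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to store a planar polygonal curve $P$ with $n$ vertices so that the exact Fr\'echet distance between a query segment of any orientation and any subcurve of $P$ can be reported in $O((n/k)^{2/3}+\log^2 n)$ time, using $O(n^{1+\eps}k)$ space. Here $k\in[1..n]$ is a parameter and $\eps>0$ is an arbitrarily small constant. Thus space $O(n^{1+\eps})$ suffices for query time $O(n^{2/3})$, and space $O(n^{2+\eps})$ suffices for query time $O(\log^2 n)$. The best previous bounds, due to Buchin et al., were roughly $n^2$ and $n^4$, respectively.

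The distance can be determined by $\Omega(n^2)$ different pairs of vertices. We prove that it is enough to store $O(n^{1+\eps})$ of them: whenever the determining pair is missing, it can be recovered in $O(\log^2 n)$ time. For horizontal segments we reduce the space from $O(n\log n)$ to the optimal $O(n)$, with $O(\log n)$ query time.
\end{abstract}

\section{Introduction}

The Fr\'echet distance is a standard measure of similarity between curves that respects the order in which they are traversed~\cite{AG}. In curve simplification and in trajectory analysis, one long curve is compared with many segments. A single comparison takes near-linear time, so it pays to preprocess the curve into a \emph{distance oracle}. We study how much space an exact oracle for segments needs.

\head{Related work.}
Driemel and Har-Peled~\cite{DH} gave a linear-size oracle that answers segment queries approximately. The first exact oracle, by de Berg et al.~\cite{BMO}, has quadratic size and handles horizontal segments. Gudmundsson et al.~\cite{GRSW} extended it to arbitrary subcurves and to translations.

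The closest work is that of Buchin, van der Hoog, Ophelders, Schlipf, Silveira, and Staals~\cite{B+}. For horizontal segments they obtain $O(\log n)$ query time with $O(n\log n)$ space. For arbitrary segments they obtain $O((n/k)\log^2n)$ query time with $O(nk^{3+\eps}+n^2)$ space, and subcurve queries cost an additional $O(\log^4 n)$. Reducing this space is the problem they leave open, and we know of no improvement since. Cheng and Huang~\cite{CH} support query curves with more vertices in any dimension, with polynomial space of unspecified degree. Aronov et al.~\cite{AFKR} treat the discrete Fr\'echet distance.

\head{Problem statement \& our results.}
Let $P$ be a polygonal curve in $\R^2$ with vertices $p_1,\dots,p_n$. As in~\cite{B+}, the vertices have distinct coordinates, no three are collinear, and no four are cocircular. We write $\fd$ for the continuous Fr\'echet distance and $P[s,t]$ for the subcurve between two points $s,t$ of $P$, which are given together with their edges. We use the real RAM with algebraic operations of constant degree. Bounds involving $\eps$ hold for every fixed $\eps>0$.

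\begin{theorem}\label{thm:hor}
In $O(n\log^2n)$ time one can build a data structure of size $O(n)$ that reports $\fd(P,\overline{ab})$ for any horizontal segment $\overline{ab}$ in $O(\log n)$ time.
\end{theorem}

Our main result allows any orientation.

\begin{theorem}\label{thm:main}
For every $k\in[1..n]$ there is a data structure of size $O(n^{1+\eps}k)$ that, given any segment $\overline{ab}$ and points $s,t$ on $P$, reports $\fd(P[s,t],\overline{ab})$ in $O((n/k)^{2/3}+\log^2n)$ time. It can be built in $O(n^{2+\eps})$ expected time.
\end{theorem}

Up to factors $n^\eps$, query time $Q$ takes space $n^4/Q^3+n^2$ in~\cite{B+}, and space $n^2/Q^{3/2}+n$ here. So the space drops to its square root along the entire tradeoff. We do not prove that Theorem~\ref{thm:main} is optimal. Section~\ref{sec:end} shows that subquadratic space with polylogarithmic query time would also solve a special case of halfspace emptiness in $\R^4$, for which we know of no such bound.

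\head{Applications.}
In Section~\ref{sec:app} we compute the Fr\'echet errors of all shortcuts of $P$ in $O(n^{2+\eps})$ expected time. The same bound follows for finding a local simplification of given size and minimum error.

\section{Global approach}\label{sec:global}

We identify an angle $\alpha$ with the unit vector $(\sin\alpha,\cos\alpha)$, and write $\ip{\alpha}{z}$ for its inner product with $z$. The \emph{support function} of a set $X$ is $\sigma_X(\alpha)=\max_{z\in X}\ip{\alpha}{z}$, and a point attaining the maximum is \emph{extreme} for $\alpha$. A disk $D$ with center $c$ and radius $\delta>0$ has $\sigma_D(\alpha)=\ip{\alpha}{c}+\delta$. It \emph{touches} its extreme point for $\alpha$ \emph{in direction} $\alpha$. We use two elementary facts throughout.

\begin{lemma}\label{lem:disks}
(i) If $\sigma_X\le\sigma_D$ in a neighborhood of $\alpha$, with equality at $\alpha$, then $X$ has only one extreme point for $\alpha$, and $D$ touches it in direction $\alpha$.

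(ii) If $\sigma_{D'}-\sigma_D$ is alternately $\ge0$, $\le0$, $\ge0$, $\le0$ at four distinct directions in cyclic order, then the disks $D$ and $D'$ are equal.
\end{lemma}
\begin{proof}
(i) If $z$ is extreme, then $\ip{\cdot}{z-c}$ has a local maximum $\delta$ at $\alpha$.
(ii) The difference is the restriction of an affine function to the unit circle. This function is nonnegative on one chord and nonpositive on a chord crossing it. So it vanishes at the crossing, then on both chords, and then everywhere.
\end{proof}

Let $\ell$ be the line through the query segment, directed from $a$ to $b$. Its \emph{angle} is $\theta$ if its direction is $\theta+\pi/2$. Directions in $[\theta,\theta+\pi]$ are \emph{forward}, and those in $[\theta-\pi,\theta]$ are \emph{backward}. Let $c(x)$ parameterize $\ell$ by arc length. For $\delta\ge\dist(z,\ell)$, let $[l_z(\delta),r_z(\delta)]$ be the set of $x$ with $\|z-c(x)\|\le\delta$. For the disk $D$ with center $c(x)$ and radius $\delta$,
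\begin{equation}\label{eq:support}
\begin{aligned}
\ip{\alpha}{z}\le\sigma_D(\alpha)\text{ for all forward }\alpha&\iff \dist(z,\ell)\le\delta\text{ and }l_z(\delta)\le x,\\
\ip{\alpha}{z}\le\sigma_D(\alpha)\text{ for all backward }\alpha&\iff \dist(z,\ell)\le\delta\text{ and }r_z(\delta)\ge x.
\end{aligned}
\end{equation}
Let $\delta_{pq}(\ell)$ be the smallest $\delta\ge\max\{\dist(p,\ell),\dist(q,\ell)\}$ with $l_p(\delta)\le r_q(\delta)$. This is the function called $\delta'_{pq}$ in~\cite{B+}. The \emph{backward pair distance} is $\DB(\ell)=\max_{i\le j}\delta_{p_ip_j}(\ell)$. It is at least $W(\ell)=\max_i\dist(p_i,\ell)$. By~\cite{BMO} and~\cite[Sections 2--4]{B+},
\begin{equation}\label{eq:four}
\fd(P,\overline{ab})=\max\bigl\{\|p_1-a\|,\ \|p_n-b\|,\ \max_i\dist(p_i,\overline{ab}),\ \DB(\ell)\bigr\}.
\end{equation}
The third term is the \emph{Hausdorff term}. The difficulty lies in the fourth.

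\head{Witnesses.}
Suppose that $\delta=\DB(\ell)>W(\ell)$ is attained by $(p,q)=(p_i,p_j)$. Then $i<j$ and $l_p(\delta)=r_q(\delta)=:x^*$. We call the disk $D$ with center $c(x^*)$ and radius $\delta$, together with $(p,q)$, a \emph{witness} for $\ell$. It touches $p$ in a direction $e\in(\theta,\theta+\pi)$ and $q$ in a direction $f\in(\theta-\pi,\theta)$. Every vertex $z$ up to $q$ has $l_z(\delta)\le r_q(\delta)$, and every vertex $z$ from $p$ on has $r_z(\delta)\ge l_p(\delta)$. By~\eqref{eq:support},
\begin{align}
\sigma_{\{p_1,\dots,p_j\}}&\le\sigma_D\quad\text{in all forward directions},\tag{W1}\\
\sigma_{\{p_i,\dots,p_n\}}&\le\sigma_D\quad\text{in all backward directions}.\tag{W2}
\end{align}

For a fixed angle, these conditions lead to a planar graph on the pairs that have witnesses (Section~\ref{sec:hor}). When the angle varies, there can be many more such pairs.

\begin{observation}\label{obs:quad}
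There are curves with $2m$ vertices for which each of $m^2$ pairs is the only one to attain $\DB(\ell)$ for some line $\ell$.
\end{observation}
\begin{proof}
Let $\eta>0$ be small. For $i\in[1..m]$, let $C_i$ be the disk with center $(-i\eta,0)$ and radius $1+i\eta$, and let $q_i$ be the point it touches in direction $i/m$. Place $p_1,\dots,p_m$ very close to $(1,0)$ on the circle with center $(\frac12,0)$ and radius $\frac12$. Let $P=(p_1,\dots,p_m,q_1,\dots,q_m)$.

Let $C_{ij}$ be the disk with $q_i$ on its boundary to which this circle is internally tangent at $p_j$. It is close to $C_i$, and contains $q_1,\dots,q_{i-1}$ and all $p_{j'}\ne p_j$ in its interior. Let $\ell$ pass through its center with angle $(i+\frac12)/m$. Then $W(\ell)$ is smaller than the radius of $C_{ij}$. The points $q_1,\dots,q_m$ project onto $\ell$ in order, with the center between $q_i$ and $q_{i+1}$. Hence at this radius $l_{p_j}=r_{q_i}$, and $l_p<r_q$ for every other pair in curve order. The conclusion survives a small perturbation into general position.
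\end{proof}

In this example $q_i$ is a convex hull vertex that is extreme for a direction close to $\theta$. We will call witnesses of this kind \emph{special}, and prove that all other witnesses use only $O(n^{1+\eps})$ pairs. We then add $O(n^{1+\eps})$ further pairs, whose values tell us which hull vertex a special witness uses. Once that vertex is known, its partner is easy to find. This gives the following reduction.

\begin{theorem}\label{thm:sparse}
In $O(n^{2+\eps})$ time one can compute a set $\Pi$ of $O(n^{1+\eps})$ pairs $(p_i,p_j)$ with $i<j$, and a data structure of size $O(n^{1+\eps})$, such that $\DB(\ell)$ can be computed from $\ell$ and $\max_{(p,q)\in\Pi}\delta_{pq}(\ell)$ in $O(\log^2n)$ time.
\end{theorem}

The maximum over $\Pi$ is then evaluated by range searching (Section~\ref{sec:trade}).

\section{Horizontal queries}\label{sec:hor}

Let $\theta=0$; the opposite direction is symmetric. We regard $\DB$, $W$ and $\delta_{pq}$ as functions of the height $y$ of $\ell$.

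\begin{lemma}\label{lem:linear}
The function $\DB(y)$ has $O(n)$ pieces.
\end{lemma}
\begin{proof}
Say that a pair \emph{contributes} if it attains $\DB$ on an open interval where $\DB>W$. Choose one witness for each contributing pair, so that all radii differ and $e-f\ne\pi$. We show that at most $4n$ of them have $e-f<\pi$. By reflection the same holds for the others.

Consider two such witnesses $D,D'$ with radii $\delta<\delta'$, whose index intervals $[i,j]$ and $[i',j']$ intersect. By (W1) and (W2), $\Delta=\sigma_{D'}-\sigma_D$ is nonnegative at $e,f$ and nonpositive at $e',f'$. As $\delta'>\delta$, the set where $\Delta\le0$ is an arc shorter than $\pi$. It thus contains $[f',e']$, and $\Delta<0$ on $(f',e')$. It follows that $e'\le e$ and $f'\ge f$.

Draw a witness for $(p_i,p_j)$ with radius $\delta$ as the horizontal segment from $(i-\frac13,\delta)$ to $(j+\frac13,\delta)$. Join endpoints of equal abscissa by a vertical segment. Suppose that the segment of $(p_i,p_j)$ crosses the vertical segment at $m-\frac13$, so $i<m\le j$. Then its radius lies between those of two witnesses with first vertex $p_m$. All three index intervals contain $m$, so its direction $e$ lies between their directions $e_1,e_2\in(0,\pi)$. By (W1), $\ip{\alpha}{p_m-p_i}\ge0$ for $\alpha=e_1,e_2$, and hence for $\alpha=e$. But by (W1) and Lemma~\ref{lem:disks}(i), $p_i$ is the only extreme point of $\{p_1,\dots,p_j\}$ for $e$, a contradiction. The case $m+\frac13$ is symmetric. So there are no crossings. Contracting the vertical segments gives a simple planar bipartite graph with at most $2n$ vertices, which has at most $4n$ edges.

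Let $y^*$ minimize $W$, and consider the heights $y\le y^*$; the other half is symmetric. Here $W$ has slope $-1$, and each $\delta_{pq}$ is $1$-Lipschitz. So $\delta_{pq}>W$ holds on an interval ending at $y^*$. On this interval the optimal center lies on the bisector of $p$ and $q$, so $\delta_{pq}^2$ is a quadratic polynomial. By general position, different pairs give different polynomials.

Suppose that two such functions $A,B$ appear on $\DB$ in the order $A,B,A,B$. If $B\le W$ at the first appearance of $A$, move this height up to the last one with $B=W$. There we still have $A>B$. The two polynomials now change order three times, which is impossible. So the contributing pairs form a Davenport--Schinzel sequence of order two, which has linear length~\cite{SA}.
\end{proof}

Buchin et al.~\cite[Sections 3.1 and 3.2]{B+} compute $\DB$ in $O(n\log^2n)$ time, and evaluate the Hausdorff term in $O(\log n)$ time with linear space. Storing the pieces of $\DB$ in sorted order proves Theorem~\ref{thm:hor}. Lemma~\ref{lem:linear} also reduces the size of their structure for horizontal subcurve queries from $O(n\log^2n)$ to $O(n\log n)$.

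\section{Arbitrary orientation queries}

Let $r=\lceil n^{\eps'}\rceil$, where $\eps'>0$ is small enough that all factors $(r\log n)^{O(1)}$ below are $O(n^\eps)$. Build a balanced tree of degree $r$ on the vertices of $P$, in curve order. It has constant depth. A union of consecutive siblings is a \emph{canonical subcurve}. The canonical subcurves have total size $O(r^2n)$, and every range of consecutive vertices is a disjoint union of $O(1)$ of them.

\subsection{The Hausdorff distance term}

For a set $X$, an arc $A$ of directions and a point $c$, let
\[
\rho_{X,A}(c)=\max_{\alpha\in A}\bigl(\sigma_X(\alpha)-\ip{\alpha}{c}\bigr).
\]
A disk $D$ centered at $c$ satisfies $\sigma_X\le\sigma_D$ on $A$ if and only if its radius is at least $\rho_{X,A}(c)$.

\begin{lemma}\label{lem:tool}
In $O(n^{1+\eps})$ time and space one can build a data structure with the following operations, for ranges $X,S,T$ of consecutive vertices.
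\begin{enumerate}
\item[(i)] Compute $\rho_{X,A}(c)$ and a maximizing direction in $O(\log n)$ time.
\item[(ii)] Compute $\max_{p\in S,\,q\in T}\delta_{pq}(\ell)$ in $O(\log^2n)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that $X$ is canonical and that $A$ has length at most $\pi/4$. The vertices that are extreme for some direction in $A$ form a chain of the convex hull of $X$. The maximum is attained at an end of $A$, or it equals $\|z-c\|$ for the farthest chain vertex $z$ in the wedge with apex $c$ and directions $A$. The chain is monotone perpendicular to each side of the wedge. So its vertices in the wedge form a subchain, which we find by binary search. Aronov et al.~\cite{A+} preprocess $m$ points in convex position in $O(m^{1+\eps})$ time and space, so that the point farthest from a query point within a query halfplane is found in $O(\log m)$ time. A subchain is cut off by a halfplane, so this gives $z$.

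(ii) We argue as in~\cite[Section 5]{B+}. Let $A$ and $A'$ be the forward and backward directions. By~\eqref{eq:support}, we seek $\min_x\max\{\rho_{S,A}(c(x)),\rho_{T,A'}(c(x))\}$. The first function is nonincreasing and the second is nondecreasing. Parametric search~\cite{Meg} on (i) finds the optimum in $O(\log^2n)$ time.
\end{proof}

The Hausdorff term is $\max\{\rho_{P,A'}(a),\rho_{P,A}(b)\}$, with $A,A'$ as in (ii); see~\cite[Section 3.1]{B+}. So this term and $W(\ell)$ take $O(\log n)$ time, also for subcurves.

\subsection{The backward pair distance term}

In this section we prove Theorem~\ref{thm:sparse}.

\subsubsection{Classifying witnesses}

Halve the vertex sequence of $P$ recursively. Each halving gives a \emph{split} $(S,T)$, with $S$ before $T$. Every pair $(p_i,p_j)$ with $i<j$ lies in $S\times T$ for exactly one split. Let $S^*$ denote the set of all vertices that precede $T$.

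A pair $(p,q)\in S\times T$ is a \emph{caliper pair} if, for some $\alpha$, $p$ is extreme in $S$ for $\alpha$ and $q$ is extreme in $T$ for $\alpha$ or $\alpha+\pi$. Rotating $\alpha$ shows that a split has $O(|S|+|T|)$ caliper pairs. We put all of them in $\Pi$.

Let $\Gamma$ consist of the multiples of $\pi/4$, the edge normals of the convex hulls of $P$ and of all sets $S$ and $T$, and the opposites of these normals. Then $|\Gamma|=O(n\log n)$. We assume that the query angle $\theta$ and the directions $e,f$ of its witnesses are not in $\Gamma$. This excludes a nowhere dense set of lines. Since all $\delta_{pq}$ are continuous, we handle those lines by symbolic perturbation.

We treat separately the eight arcs between consecutive multiples of $\pi/4$. Fix the one containing $\theta$. The set $\Gamma$ cuts it into closed intervals, which we make the leaves of a balanced tree of degree $r$ and constant depth. We identify each node $I$ with the union of its leaves, and write $\pa(I)$ for its parent. We say that $I$ \emph{meets} $\alpha$ if $\alpha$ or $\alpha+\pi$ lies in $I$, modulo $2\pi$.

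A \emph{block} is a pair $(I,J)$ of one of three kinds:
\begin{itemize}
\item the \emph{root block}: $I$ is the root and $J=[\max I-\pi,\min I]$;
\item an \emph{inner block}: $I$ is neither the root nor a first child, and $J=[\min\pa(I),\min I]$;
\item a \emph{leaf block}: $I$ is a leaf and $J=I$.
\end{itemize}
We group the blocks into $O(r)$ \emph{families}. The root block is a family, and the leaf blocks form a family. Two inner blocks are in the same family if their nodes $I$ have the same depth and the same rank among their siblings. Within a family the arcs $J\cup I$ have disjoint interiors, so the blocks are ordered by angle.

Consider a witness and the path of nodes containing $\theta$. By (W1) and (W2), $p$ is extreme in $S$ for $e$, and $q$ is extreme in $T$ for $f$. If the leaf on the path meets both $e$ and $f$, then $(p,q)$ is a caliper pair, and we are done.

Otherwise we use two symmetries. Reversing both $P$ and $\ell$ exchanges the roles of $e$ and $f$. Reflecting the plane exchanges the cases that $f$ is near $\theta$ and near $\theta-\pi$. We build everything below for all four resulting copies of $P$, with correspondingly transformed trees, and query all four.

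By the first symmetry, we may assume that every node on the path that meets $e$ also meets $f$. Let $K$ be the highest node on the path that does not meet $e$. Let $I$ be the highest one that does not meet $f$, or the leaf if there is none. Then $I\subseteq K$. If $I$ is the root, then $f$ lies in the arc $J$ of the root block. If not, the second symmetry lets us assume that $f\in J$ for an inner block or leaf block $(I,J)$. We \emph{assign} the witness to its split, to $K$, and to this block.

The witness is \emph{special} if its block is not the root block and $\sigma_P\le\sigma_D$ on $J$. Otherwise it is \emph{ordinary}.

\subsubsection{Ordinary witnesses}

Fix a split $(S,T)$, a node $K=[\kappa_0,\kappa_1]$, and a family. We consider only the blocks $(I,J)$ of the family with $I\subseteq K$. Let $E$ be the set of directions in $(\kappa_1,\kappa_0+\pi)$ that are met by $\pa(K)$, or this entire arc if $K$ is the root.

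A \emph{candidate} for the block $(I,J)$ is a disk $D$ that touches some $p\in S$ in a direction $e$ interior to $E$, touches some $q\in T$ in a direction $f$ interior to $J$, and satisfies
\[
\text{(C1) }\ \sigma_S\le\sigma_D\text{ on }E,\qquad
\text{(C2) }\ \sigma_T\le\sigma_D\text{ on }J,\qquad
\text{(C3) }\ \sigma_{S^*}\le\sigma_D\text{ on }[\max I,\kappa_1].
\]
Note that $\kappa_0-\pi<f<\kappa_1<e<\kappa_0+\pi$, and that no query line appears in the definition.

Every witness assigned to this split, node and block is a candidate. Indeed, (C1) and (C3) follow from (W1). Condition (C2) follows from (W2) unless the block is a leaf block. In that case $q$ is extreme in $T$ for $f$, hence for all of $J$, and $q\in D$.

\begin{lemma}\label{lem:monotone}
Let $D$ and $D'$ be candidates with directions $e,f$ and $e',f'$. Then $e'\le e$ in each of the following cases:
\begin{enumerate}
\item[(a)] they are candidates for the same block, and $f<f'$;
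\item[(b)] $D'$ is an ordinary witness assigned to $(S,T)$, $K$ and some block, and $D$ is a candidate for an earlier block.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $e<e'$, and let $\Delta=\sigma_{D'}-\sigma_D$. Applying (C1) to both disks gives $\Delta(e)\ge0\ge\Delta(e')$.

(a) Likewise, (C2) gives $\Delta(f)\ge0\ge\Delta(f')$. As $f<f'<e<e'$, Lemma~\ref{lem:disks}(ii) yields $D=D'$. So four vertices are cocircular, a contradiction.

(b) Let $(I,J)$ and $(I',J')$ be the two blocks, and let $\theta'\in I'$ be the query angle of $D'$. There is a direction $g\in J'$ that is backward for $\theta'$ and has $\sigma_P(g)>\sigma_{D'}(g)$. For an inner block this is the definition of an ordinary witness. For a leaf block take $g=f'$: otherwise the vertex touched in direction $f'$ is extreme in $P$ for all of $J'$, and $D'$ is special.

By (W2), the vertex attaining $\sigma_P(g)$ lies in $S^*$. We have $\max I\le g\le\kappa_1$, so (C3) for $D$ gives $\Delta(g)<0$. The direction $f$ is backward for $\theta'$, so (W2) for $D'$ gives $\Delta(f)\ge0$. As $f<g<e<e'$, Lemma~\ref{lem:disks}(ii) yields $D=D'$, which contradicts $\Delta(g)<0$.
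\end{proof}

By Lemma~\ref{lem:disks}(i), the vertex $p$ of a candidate is the only extreme point of $S$ for $e$. Order these vertices along the hull of $S$ by increasing $e$, and write $\prec$ for this order. Order the vertices $q$ by increasing $f$ in the same way.

Call a triple $(B,p,q)$ \emph{feasible} if the block $B$ has a candidate touching $p$ and $q$. We \emph{select} $(p,q)$ if some $(B,p,q)$ is feasible and no feasible triple $(B_1,p',q')$ with an earlier block $B_1$ has $p'\prec p$. We add all selected pairs to $\Pi$, over all splits, nodes and families. By Lemma~\ref{lem:monotone}(b), the pair of every ordinary witness is selected.

\begin{lemma}\label{lem:count}
There are $O(n^{1+\eps})$ selected pairs, and they can be computed in $O(n^{2+\eps})$ time.
\end{lemma}
\begin{proof}
Fix a split, a node $K$ and a family. No two selected pairs have both $p\prec p'$ and $q\prec q'$. Within a block this follows from Lemma~\ref{lem:monotone}(a). For different blocks, $q\prec q'$ implies that the block of $(p,q)$ is the earlier one, so the selection rule applies. The selected pairs thus lie on a monotone staircase, and their number is at most the number of distinct vertices in them.

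If $K$ is the root, this number is at most $|S|+|T|$. Otherwise $\pa(K)$ meets all directions $e$ and $f$ involved. Let $\beta(K)$ be the number of edge normals of the hulls of $S$ and $T$ that $\pa(K)$ meets. There are at most $\beta(K)+3$ distinct vertices, and if $\beta(K)=0$ then only caliper pairs are selected. A direction is met by the parents of $O(r)$ nodes, so $\sum_K\beta(K)=O(r(|S|+|T|))$. Summing over the $O(r)$ families and all splits gives $O(r^2n\log n)$ pairs.

For the computation, we test all triples $((I,J),p,q)$ in which $q$ is extreme in $T$ for some direction in $J$. A block has $O(1)$ nodes $K\supseteq I$. So there are $O(r|S|(|T|+|\Gamma|))$ tests per split, and $O(rn^2\log^2n)$ in total. It remains to perform one test in $O(\log^2n)$ time.

The disks through $p$ and $q$ have centers $m+tw$, where $m$ is the midpoint of $\overline{pq}$ and $w$ is a unit normal. The directions $e$ and $f$ are monotone in $t$. We require that $e$ and $f$ are interior to $E$ and $J$, that $p$ is extreme in $S$ for $e$, and that $q$ is extreme in $T$ for $f$. This leaves $O(1)$ intervals of $t$. Condition (C1) holds automatically in the directions for which $p$ is extreme, and so does (C2) in those for which $q$ is extreme. The remaining directions in (C1)--(C3) form $O(1)$ arcs that contain neither $e$ nor $f$.

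Now $\frac{d}{dt}\sigma_D(\alpha)=\ip{\alpha}{w}-\ip{e}{w}$ vanishes only for $\alpha\in\{e,f\}$. So on each interval of $t$, the condition on each arc is monotone in $t$. We find its threshold by parametric search on Lemma~\ref{lem:tool}(i), and intersect the resulting intervals.
\end{proof}

\subsubsection{Special witnesses}

The vertex $q$ of a special witness is the only extreme point of $P$ for $f$. For a leaf block this determines $q$. So fix an inner block $(I,J)$, and let $F=[\max I,\min I+\pi]$. The directions in $F$ are forward for all $\theta\in I$, and $F$ contains the direction $e$ of every witness assigned to the block.

Let $q$ be a vertex that is extreme in $P$ for some direction interior to $J$. Let $\gamma$ be the last direction for which $q$ is extreme, and suppose that $\gamma<\max J$. For each $\varphi\in(\min J,\gamma)$ for which $q$ is extreme, let $D_\varphi$ be the smallest disk that touches $q$ in direction $\varphi$ and satisfies $\sigma_P\le\sigma_{D_\varphi}$ on $[\gamma,\max J]$. Its radius is
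\begin{equation}\label{eq:radius}
\max_{\alpha\in[\gamma,\max J]}\frac{\sigma_P(\alpha)-\ip{\alpha}{q}}{1-\cos(\alpha-\varphi)}.
\end{equation}
Let $Z(\varphi)$ be the set of vertices $z$ preceding $q$ with $\ip{\alpha}{z}\ge\sigma_{D_\varphi}(\alpha)$ for some $\alpha\in F$.

\begin{lemma}\label{lem:nested}
If $\varphi<\varphi'$, then $Z(\varphi')\subseteq Z(\varphi)$.
\end{lemma}
\begin{proof}
Let $\Delta=\sigma_{D_{\varphi'}}-\sigma_{D_\varphi}$. Both disks contain $q$, so $\Delta(\varphi)\ge0\ge\Delta(\varphi')$. By minimality, $\sigma_{D_\varphi}(g)=\sigma_P(g)$ for some $g\in[\gamma,\max J]$, and so $\Delta(g)\ge0$. Every $\alpha\in F$ satisfies $\varphi<\varphi'<g<\alpha$. By Lemma~\ref{lem:disks}(ii), $\Delta(\alpha)<0$ is therefore impossible.
\end{proof}

Hence, unless all $Z(\varphi)$ are empty, some vertex $z^*$ lies in every nonempty $Z(\varphi)$. We add the \emph{guard pair} $(z^*,q)$ to $\Pi$.

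A leaf is contained in $J$ for $O(r)$ blocks, so there are $O(r|\Gamma|)$ guard pairs. Each takes $O(n^{1+\eps})$ time to find. Indeed, \eqref{eq:radius} is the upper envelope of $O(n)$ functions of $\varphi$ of constant complexity, one per vertex, and can be computed within this time~\cite{SA}. For each $z$ we then binary search over its pieces for the range of $\varphi$ with $z\in Z(\varphi)$, and we take a vertex whose range is longest. This completes the construction of $\Pi$.

\head{Answering a query.}
Let $\delta_0$ be the maximum of $W(\ell)$ and $\max_{(p,q)\in\Pi}\delta_{pq}(\ell)$. For each inner block $(I,J)$ with $\theta\in I$, consider
\begin{equation}\label{eq:rho}
\rho(x)=\rho_{P,J}(c(x))=\max_{\alpha\in J}\bigl(\sigma_P(\alpha)-\ip{\alpha}{c(0)}+x\sin(\theta-\alpha)\bigr).
\end{equation}
The slopes $\sin(\theta-\alpha)$ are positive and strictly decreasing in $\alpha\in J$. So there is a unique $x_0$ with $\rho(x_0)=\delta_0$. Let $\alpha_0$ be the smallest maximizing direction at $x_0$, and let $q_0$ be the vertex that is extreme in $P$ for directions just below $\alpha_0$. We find $x_0$ by parametric search on Lemma~\ref{lem:tool}(i), and $\alpha_0$ by one more evaluation infinitesimally beyond $x_0$. This takes $O(\log^2n)$ time.

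\begin{lemma}\label{lem:guard}
If $\ell$ has a special witness assigned to $(I,J)$, with pair $(p,q)$ and radius $\delta^*>\delta_0$, then $q_0=q$.
\end{lemma}
\begin{proof}
Let the witness $D$ have center $c(x^*)$. As it is special, $\rho(x^*)=\delta^*$, and $f$ is a maximizer in~\eqref{eq:rho} at $x^*$. So $x_0<x^*$. Since the slopes decrease in $\alpha$, all maximizers at any $x<x^*$ are at least $f$. Let $\gamma$ be the last direction for which $q$ is extreme. If $\alpha_0\le\gamma$, then $q_0=q$. So suppose that $\gamma<\alpha_0\le\max J$.

Let $\rho_1$ and $\rho_2$ be the maxima in~\eqref{eq:rho} over $[f,\gamma]$ and over $[\gamma,\max J]$. Then $\rho_1(x_0)<\rho_2(x_0)$ and $\rho_1(x^*)\ge\rho_2(x^*)$. So at some $x_1\in(x_0,x^*]$ both equal $\delta_1:=\rho(x_1)$, and $\delta_0<\delta_1\le\delta^*$.

Let $D_1$ be the disk with center $c(x_1)$ and radius $\delta_1$. Then $\sigma_P\le\sigma_{D_1}$ on $J$, with equality at some $\varphi\in[f,\gamma]$ and somewhere in $[\gamma,\max J]$. The direction $\varphi$ is interior to $J$. By Lemma~\ref{lem:disks}(i), $D_1$ touches $q$ in direction $\varphi$. Also $\varphi\ne\gamma$, because two vertices are extreme for $\gamma$. Hence $D_1=D_\varphi$.

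Since $e$ is forward, $x_1\le x^*$ and $\delta_1\le\delta^*$, we have $\ip{e}{p}=\sigma_D(e)\ge\sigma_{D_1}(e)$. Thus $p\in Z(\varphi)$. So the guard pair $(z^*,q)$ exists, and $\ip{\alpha}{z^*}\ge\sigma_{D_1}(\alpha)$ for some forward $\alpha$.

Take any disk $D'$ with center $c(x)$ and radius less than $\delta_1$. If $x\le x_1$, then $\sigma_{D'}(\alpha)<\ip{\alpha}{z^*}$. If $x\ge x_1$, then $\sigma_{D'}(\varphi)<\ip{\varphi}{q}$, and $\varphi$ is backward. By~\eqref{eq:support}, $\delta_{z^*q}(\ell)\ge\delta_1>\delta_0$. This contradicts $(z^*,q)\in\Pi$.
\end{proof}

For the leaf block containing $\theta$, let $q_0$ be the vertex of $P$ that is extreme for $\theta$. We now have $O(1)$ vertices $q_0$ in total. For each of them, Lemma~\ref{lem:tool}(ii) gives the maximum of $\delta_{zq_0}(\ell)$ over all $z$ preceding $q_0$. We report the largest of these values and $\delta_0$.

None of these values exceeds $\DB(\ell)$. If $\delta_0<\DB(\ell)$, then $\ell$ has a witness whose pair is not in $\Pi$. This witness is special, so its vertex $q$ is one of the vertices $q_0$, and we report $\DB(\ell)$. This proves Theorem~\ref{thm:sparse}.

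\subsection{Space vs query time tradeoff}\label{sec:trade}

It remains to evaluate the maximum over $\Pi$. We combine Clarkson's sampling technique~\cite{Cla} with shallow partitions~\cite{Mat,SS}, much as Agarwal et al.~\cite{AES} do for nearest neighbors among lines. We use three results on semialgebraic objects of constant complexity.
\begin{enumerate}
\item[(R1)] The maximization diagram of $s$ bivariate functions can be decomposed into $O(s^{2+\eps})$ cells of constant complexity~\cite{Sha}.
\item[(R2)] The region below the lower envelope of $s$ trivariate functions can be decomposed into $O(s^{3+\eps})$ cells of constant complexity~\cite[Section 3]{AES}.
\item[(R3)] Let $X$ be a set of $N$ points, and let $\mathcal Q$ be a finite set of ranges, each containing at most $N/t$ points of $X$. Suppose that the complement of the union of any $s$ of the ranges decomposes into $O(s^d)$ cells of constant complexity, where $d>1$. Then $X$ has a partition into $O(t)$ classes of size $O(N/t)$ such that each range contains points of $O((t^{1-1/d}+\log|\mathcal Q|)\log t)$ classes. For constant $t$ and $|\mathcal Q|$, it can be found in $O(N)$ expected time~\cite[Section 3]{SS}.
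\end{enumerate}

\begin{lemma}\label{lem:pairs}
Let $\Pi$ be a set of $N$ pairs of points, and let $m\in[1,N]$. In $O(N^{2+\eps}/m)$ expected time one can build a data structure of that size that reports $\max_{(p,q)\in\Pi}\delta_{pq}(\ell)$ in $O(m^{2/3+\eps}+\log N)$ time.
\end{lemma}
\begin{proof}
Represent a pair as a point of $\R^4$ by its midpoint, direction and length. We claim that $\delta_{pq}(\ell)$ is nondecreasing in the length. By~\eqref{eq:support}, it is the minimum over $x$ of a maximum of affine functions of $(p,q,x)$, so it is convex in $(p,q)$. It is always at least the distance from the midpoint to $\ell$, with equality at length zero. The claim follows.

We build a tree, using a large constant $t$. At a node with $N'$ pairs, draw a random sample $R$ of $O(t\log t)$ pairs, and let $\delta_R$ be the upper envelope of their functions. By (R1), we can split the space of lines into $O(t^{2+\eps})$ cells $\tau$, on each of which one pair attains $\delta_R$. Define the range
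\[
U_\tau=\{(p,q):\delta_{pq}(\ell)>\delta_R(\ell)\text{ for some }\ell\in\tau\}.
\]
It has constant complexity and avoids $R$. By the $\eps$-net theorem~\cite{HW}, with constant probability each $U_\tau$ contains at most $N'/t$ of the pairs; otherwise we sample again. A query evaluates $\delta_R(\ell)$, finds the cell $\tau$ containing $\ell$, and then needs to consider only pairs in $U_\tau$.

If $N'>m$, we create one child per cell $\tau$, holding the pairs in $U_\tau$. A query visits one child. For large $t$, this top part of the tree has depth $O(\log N)$ and ends in $O((N/m)^{2+\eps})$ nodes with at most $m$ pairs each.

If $N'\le m$, we partition instead. By the claim, each $U_\tau$ is the region above the graph of a trivariate function. So by (R2) we may apply (R3) with $d=3+\eps$. We create one child per class. For each $\tau$ we list the $O(t^{2/3+\eps})$ classes that have a pair in $U_\tau$, and a query in $\tau$ visits just these. Nodes of constant size are scanned. Such a subtree has size $O(m)$ and takes $O(m\log m)$ expected time to build. Its query time obeys $Q(N')\le O(t^{2/3+\eps})\,Q(O(N'/t))+O(1)$. For large $t$, and after rescaling $\eps$, this gives $Q(m)=O(m^{2/3+\eps})$.
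\end{proof}

\subsection{Subcurve queries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=(n/k)^{1-\eps'}$. We store the structure of Lemma~\ref{lem:tool} for $P$. For every canonical subcurve we store the structure of Theorem~\ref{thm:sparse}, and store its set $\Pi$ using Lemma~\ref{lem:pairs} with parameter $\min\{m,|\Pi|\}$. We choose the exponents in these two results small compared with $\eps'$. The canonical subcurves have total size $O(r^2n)$. So the total space is $O(n^{1+\eps}k)$, and the expected preprocessing time is $O(n^{2+\eps})$.

The vertex sequence of $P[s,t]$ consists of $s$, then $O(1)$ canonical subcurves, then $t$. We evaluate~\eqref{eq:four} for this sequence. The first three terms take $O(\log n)$ time. The pairs within a canonical subcurve take $O((n/k)^{2/3}+\log^2n)$ time. The pairs between two different parts take $O(\log^2n)$ time by Lemma~\ref{lem:tool}(ii), whose proof also applies when a part is the single point $s$ or $t$.
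\end{proof}

\section{Applications}\label{sec:app}

\head{Curve simplification.}
The \emph{error} of the shortcut $\overline{p_ip_j}$ is $\fd(P[p_i,p_j],\overline{p_ip_j})$. A \emph{local simplification} is a path of shortcuts from $p_1$ to $p_n$ with increasing indices, and its error is the largest error of its shortcuts. For a given error bound, Buchin et al.~\cite{B+} find a smallest local simplification in $O(n^{5/2+\eps})$ time, and Storandt and Zink~\cite{SZ} do so in $O(n^2\log n)$ time. Our oracle gives the errors themselves in nearly the same time.

\begin{theorem}
The errors of all shortcuts of $P$ can be computed in $O(n^{2+\eps})$ expected time. Within the same bound one can find, for a given $h\ge2$, a local simplification of minimum error with at most $h$ vertices.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} with $k=n$ and query every shortcut. Then binary search over the sorted errors. Each step is a breadth-first search in the graph of shortcuts whose error is at most the current value.
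\end{proof}

\section{Concluding remarks}\label{sec:end}

For horizontal segments, linear space is optimal. For arbitrary segments, one would like near-linear space together with polylogarithmic query time. We have neither achieved this nor ruled it out. By Theorem~\ref{thm:sparse}, the number of backward pairs is no longer the obstacle. What remains is a range searching problem, and the following reduction shows that some of it is unavoidable.

Consider points $(x_i,a_i,b_i,c_i)\in\mathbb Z^4$ with $x_1<\dots<x_n$. A query $(\tau,s,t)\in\mathbb Z^3$ asks whether
\begin{equation}\label{eq:cyl}
a_i+b_i\tau+c_i\tau^2+sx_i\le t\qquad\text{for all }i.
\end{equation}
All these integers are bounded by some $M$ in absolute value. This is halfspace emptiness in $\R^4$ with the query normals on a parabolic cylinder.

\begin{observation}
There is a curve with $2n+2$ vertices such that each query~\eqref{eq:cyl} reduces to one Fr\'echet distance query for a segment.
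\end{observation}
\begin{proof}
Let $\eta$ be a small enough inverse polynomial in $M$. Constants in the $O$-notation may depend polynomially on $M$. For two points $u_i,v_i$, let $T_i(\delta)$ be the lower intersection point of the circles of radius $\delta$ around them. By choosing the points, we can prescribe $T_i(1)$ freely, and the derivative $T_i'(1)$ as any downward vector of length greater than $1$. Take
\[
T_i(1)=(\eta^2x_i,\ \eta^4a_i),\qquad T_i'(1)=(-\eta c_i,\ -2+\eta x_i+\eta^2b_i),
\]
with $u_i$ near $(\frac{\sqrt3}2,\frac12)$ and $v_i$ near $(-\frac{\sqrt3}2,\frac12)$. Define $T_0$ in the same way from the zero vector. The curve is $(-3,0),u_1,v_1,\dots,u_n,v_n,(3,0)$.

For a query, let $\delta=1+\eta^2\tau$. Taylor expansion gives
\[
T_i(\delta)-T_0(\delta)=(\eta^2x_i-\eta^3c_i\tau,\ \eta^4a_i+\eta^3x_i\tau+\eta^4b_i\tau)+O(\eta^5).
\]
Let $\ell$ be the line of slope $\eta\tau-\eta^2s$ through $T_0(\delta)+(0,\eta^4(t+\frac12))$. The height of $T_i(\delta)$ above $\ell$ is
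\[
\eta^4\bigl(a_i+b_i\tau+c_i\tau^2+sx_i-t-\tfrac12\bigr)+O(\eta^5).
\]
So $l_{u_i}(\delta)\le r_{v_i}(\delta)$ exactly when the $i$th inequality in~\eqref{eq:cyl} holds. Both values are within $O(\eta^4)$ of the projection of $T_i(\delta)$ onto $\ell$, and these projections increase in steps of at least $\eta^2/2$. Hence $l_{u_i}(\delta)<r_{v_j}(\delta)$ for $i<j$.

Let $\overline{ab}$ be the part of $\ell$ between the abscissae $-3$ and $3$. All remaining pairs, and the first three terms of~\eqref{eq:four}, have constant slack. So the Fr\'echet distance is at most $\delta$ if and only if~\eqref{eq:cyl} holds.
\end{proof}

For~\eqref{eq:cyl} we know nothing better than the general bounds for halfspace emptiness in $\R^4$: near-quadratic space for polylogarithmic query time, and query time about $\sqrt n$ for near-linear space~\cite{Mat}. Theorem~\ref{thm:main} matches the first of these. Whether its query time for near-linear space can be lowered from $n^{2/3}$ to $\sqrt n$ remains open.

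\end{document}
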